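\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\one{{\mathbf 1}}
\def\M{{\mathcal M}}
\def\eps{\varepsilon}
\def\tw{{\widetilde w}}
\def\PD{{\mathrm{PD}}}

\begin{document}
\title{Poisson--Dirichlet law for the hubs in the preferential attachment model with unbounded fitness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Bianconi--Barab\'asi model a vertex attracts edges in proportion to its degree times its random fitness. It was predicted that a single vertex can capture a positive fraction of all edges. We prove this prediction when the fitness has tail $e^{-H(x)}$ with $H$ regularly varying of index $r>0$. For $r\ge1$ the ranked fractions converge to the Poisson--Dirichlet law with parameter $\alpha=r^{-1/(r-1)}$, and the vertex of maximal degree at time $n$ is born at time $n^{\alpha/r+o(1)}$. For exponential fitness $\alpha=1/e$. In contrast, for every bounded fitness distribution the largest fraction tends to zero in probability.
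\end{abstract}

\section{Introduction}

Barab\'asi and Albert \cite{BA} proposed preferential attachment to explain the very large degrees seen in real networks. Call a vertex of maximal degree \textit{a hub}. Galashin \cite{G} proved that in their model one vertex eventually remains the hub forever. This persistent hub owes its position to an early start, and it receives a vanishing fraction of the edges.

Bianconi and Barab\'asi \cite{BB1,BB2} gave every vertex a fitness, so that a good latecomer can overtake the hub. They predicted a phase in which ``the winner takes all'', meaning that the hub receives a positive fraction of the edges. We consider their model with an integer $m\ge1$, a real $\beta>-m$ and a probability measure $\mu$ on $(0,\infty)$ as parameters.
\begin{enumerate}
\item The vertices $v_1,v_2,\dots$ have independent fitnesses $F_1,F_2,\dots$ with law $\mu$. The graph $G_1$ consists of $v_1$, which is formally given degree $m$.
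\item To obtain $G_{n+1}$ from $G_n$, the vertex $v_{n+1}$ sends out $m$ edges in turn. Each edge goes to $v_k$, $k\le n$, with probability proportional to $F_k(\deg v_k+\beta)$, computed from the current degrees.
\end{enumerate}
The original model has $\beta=0$. A point mass $\mu$ gives the linear model of \cite{G}.

\subsection{The main result}

We ask which vertex is the hub, and how large it is. Let $d_k(n)$ be the in-degree of $v_k$ in $G_n$, that is, its degree minus $m$. Let $\Pi_n\in\ell^1$ consist of the fractions $d_k(n)/(m(n-1))$ in decreasing order, followed by zeros. Let $h_n$ be the index of a hub of $G_n$, with ties broken arbitrarily.

We say that $\mu$ has \textit{tail index} $r\in(0,\infty)$ if $H(x)=-\log\mu(x,\infty)$ is finite and
\[
H(\lambda x)/H(x)\to\lambda^r\quad\text{as }x\to\infty,\quad\text{for every }\lambda>0 .
\]
No smoothness is required, and $\mu$ may be discrete.

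For $0<\alpha<1$, the \textit{Poisson--Dirichlet law} $\PD(\alpha)$ is obtained by ranking the points of a Poisson process on $(0,\infty)$ with intensity $cz^{-1-\alpha}dz$ and dividing them by their sum. It does not depend on $c>0$, and it is denoted by $\PD(\alpha,0)$ in \cite{PY}.

\begin{thm}\label{thm:main}
Let $\mu$ have tail index $r\ge1$. Put $\alpha=r^{-1/(r-1)}$ if $r>1$, and $\alpha=1/e$ if $r=1$. Then, for all $m$ and $\beta$, the sequence $\Pi_n$ converges in distribution in $\ell^1$ to $\PD(\alpha)$. Moreover, with probability $1$,
\[
\frac{\log h_n}{\log n}\to\frac{\alpha}{r},\qquad
\frac{F_{h_n}}{\max_{k\le n}F_k}\to\alpha .
\]
\end{thm}

For exponential, gamma or geometric fitness the limit is $\PD(1/e)$, and the hub is born at time $n^{1/e+o(1)}$. For half-normal fitness the limit is $\PD(1/2)$, and the hub is born at time $n^{1/4+o(1)}$. The sum of the squares of a $\PD(\alpha)$ sequence has mean $1-\alpha$. Hence two uniformly chosen edges point to the same vertex with probability tending to $1-\alpha$.

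The qualitative picture holds for every tail index.

\begin{thm}\label{thm:tight}
Let $\mu$ have tail index $r>0$. Then the laws of $\Pi_n$ are tight in $\ell^1$, and under every limit law all coordinates are positive. With probability $1$,
\[
0<\liminf_{n\to\infty}\frac{\log h_n}{\log n}\le\limsup_{n\to\infty}\frac{\log h_n}{\log n}\le\frac1{1+r}.
\]
\end{thm}

So no hub persists, and the $j$-th largest degree is of order $n$ for every fixed $j$. Also, for each $\delta>0$, a bounded number of vertices receive a fraction $1-\delta$ of all edges with probability at least $1-\delta$. This cannot happen with bounded fitness.

\begin{thm}\label{thm:bounded}
If $\mu$ has bounded support, then $\max_k d_k(n)/n\to0$ in probability.
\end{thm}

We do not identify the limit laws for $r<1$, where we expect oscillations (Remark \ref{rem:osc}). Unbounded laws with no tail index in $(0,\infty)$, such as power laws, are not treated here.

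\subsection{Previous research}

Without fitness, persistence of the hub was studied by Dereich and M\"orters \cite{DM}, Galashin \cite{G}, Banerjee and Bhamidi \cite{BaBh}, and Iyer \cite{I1,I2}. M\'ori \cite{Mo} found the maximal degree of the linear tree.

For bounded fitness, Borgs, Chayes, Daskalakis and Roch \cite{BCDR}, and later Dereich and Ortgiese \cite{DO}, proved that a positive fraction of the edges can drift to the top of the support of $\mu$. The authors of \cite{BCDR} asked how these edges are distributed among the fittest vertices, and how fast fitter vertices take over. Godr\`eche and Luck \cite{GL} predicted an infinite hierarchy of macroscopic degrees with random sizes.

Dereich, Mailler and M\"orters \cite{DMM} disproved the predictions of \cite{BB2,GL} for trees when $\mu$ is bounded and its tail is regularly varying at the endpoint: the maximal degree is then $o(n)$ in probability. Theorem \ref{thm:bounded} removes the regularity assumption. Theorems \ref{thm:main} and \ref{thm:tight} show that the predicted hierarchy does appear for unbounded fitness.

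Exponential fitness was already simulated in \cite{BB1}, but we know of no earlier limit theorem for the largest degrees with unbounded $\mu$. The general theory of Mailler, M\"orters and Senkevich \cite{MMS} explicitly excludes this case, because the associated continuous-time process grows faster than exponentially. Freeman and Jordan \cite{FJ} obtained macroscopic degrees in a different model, where a new vertex joins the fittest member of a random sample.

We borrow several ideas. The embedding into continuous time goes back to Athreya and Karlin \cite{AK}. Poisson limits for competing exponentially growing families appear in \cite{DMM,MMS}, and their normalization to a Poisson--Dirichlet law is familiar from the random energy model \cite{Ru}. Variational recursions similar to that of Lemma \ref{lem:var} give the growth rates in the discrete-generation population models of \cite{PKTM,PKM}. Lemma \ref{lem:rate} adapts the bootstrap argument of \cite{DO}.

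\subsection{Outline of the paper}

The parameter $\alpha$ is the growth rate of the graph at the birth of the hub, divided by the fitness of the hub. Indeed, a vertex of the same fitness with a $c$ times larger index ends up $c^{1/\alpha}$ times smaller, and there are $c$ times more such vertices. We make this precise as follows.
\begin{enumerate}
\item Subsection \ref{sub:def} defines the continuous-time model.
\item Section \ref{sec:loc} finds the birth times and fitnesses of the vertices that receive almost all edges. The result is Proposition \ref{prop:loc}.
\item Section \ref{sec:main} proves the theorems.
\begin{enumerate}
\item Subsection \ref{sub:indep} treats a model with independent weights.
\item Subsection \ref{sub:comp} compares the graph with that model. The birth times of the future hubs can be computed from much older vertices alone, which provides the independence.
\item Subsection \ref{sub:end} deduces Theorems \ref{thm:main} and \ref{thm:tight}.
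\item Subsection \ref{sub:bounded} proves Theorem \ref{thm:bounded}.
\end{enumerate}
\end{enumerate}

\subsection{Definition of the continuous-time model}\label{sub:def}

Put $a=m+\beta>0$ and $Q(u)=\inf\{x:\mu(x,\infty)\le e^{-u}\}$ for $u>0$. Let $X_k=(U_k,Y_k)$, $k\ge1$, be independent pairs with independent components. Here $U_k$ is standard exponential, and $Y_k$ is a birth process that starts at $0$ and jumps from $i$ to $i+1$ at rate $a+i$. Set $Y_k(s)=0$ for $s<0$. The variable $F_k=Q(U_k)$ has law $\mu$. Define recursively $\tau_1=0$ and
\[
D_k(T)=Y_k\bigl(F_k(T-\tau_k)\bigr),\qquad
\tau_{n+1}=\inf\Bigl\{T:\sum_{k\le n}D_k(T)\ge mn\Bigr\}.
\]
Between $\tau_n$ and $\tau_{n+1}$ there are $m$ jumps, and $D_k$, $k\le n$, jumps at rate $F_k(a+D_k)$. Hence we may take $d_k(n)=D_k(\tau_n)$, which is zero for $k\ge n$. The time $\tau_{n+1}$ depends only on $X_1,\dots,X_n$. We allow $\sup_n\tau_n$ to be finite.

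The variable $Y_k(s)$ is negative binomial with mean $a(e^s-1)$. The process $e^{-s}(a+Y_k(s))$ is a martingale, bounded in every $L^q$, and its limit $\xi_k$ has the gamma law with shape $a$. Put
\[
\zeta_k=\sup_{s\ge0}e^{-s}(a+Y_k(s)),\qquad w_k(T)=\xi_ke^{F_k(T-\tau_k)}\quad(T\in\R).
\]
Then $\zeta_k\ge\max(a,\xi_k)$, and $\zeta_k$ has all moments by Doob's inequality.

Except in Subsection \ref{sub:bounded}, $\mu$ has tail index $r$, and we write $p=1/r$. The inverse of a regularly varying function of index $r$ is regularly varying of index $1/r$ \cite[Theorem 1.5.12]{BGT}. Thus
\begin{equation}\label{eq:rv}
Q(vu)/Q(u)\to v^p\quad\text{as }u\to\infty,\quad\text{locally uniformly in }v>0 .
\end{equation}
We always write $t=\log n$. The constants $C<\infty$ and $c>0$ may be random and may change from line to line.

\section{Birth time and fitness analysis}\label{sec:loc}

\subsection{Almost sure bounds}

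The first lemma does not involve $\mu$.

\begin{lemma}\label{lem:as}
With probability $1$ the following hold.
\begin{enumerate}
\item[(a)] For all $n\ge1$ and $u\ge0$,
\[
\sum_{k\le n}\zeta_k\one\{U_k\ge u\}\le Cn(1+u)^2e^{-u}.
\]
A bound of the same form holds for the number of $k\le n$ with $U_k\ge u$, and $U_k\le(1+o(1))\log k$.
\item[(b)] For every $\delta\in(0,1)$ there is $C_\delta$ such that, for all $k\ge1$ and $s\in\R$,
\[
|Y_k(s)-\xi_ke^s|\le\delta\xi_ke^s+C_\delta k^\delta,\qquad \zeta_k\le C_\delta k^\delta .
\]
\item[(c)] There is $c_0>0$ such that, for every large $u$, some $k\le u^2e^u$ satisfies $U_k\ge u$ and $a+Y_k(s)\ge c_0e^s$ for all $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For an integer $u$, the averages of $\zeta_k\one\{U_k\ge u\}$ form a reverse martingale with mean $e^{-u}\E\zeta_1$. Their supremum is finite, and it exceeds $(1+u)^2e^{-u}$ with probability at most $(1+u)^{-2}\E\zeta_1$. The Borel--Cantelli lemma gives the bound for integer $u$, and hence for all $u$. The other claims follow from $\zeta_k\ge a$; for the last one take $n=k$ and $u=U_k$.

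(b) Let $s_k$ be the time at which $a+Y_k$ reaches $z=a+\lceil k^\delta\rceil$. The martingale $e^{-s}(a+Y_k(s_k+s))/z$ starts at $1$. Its limit $\xi_ke^{s_k}/z$ is a gamma variable of shape $z$ divided by $z$. By Doob's inequality the martingale leaves $[1-\delta/4,1+\delta/4]$ with probability $O(z^{-q})$ for every $q$, so this happens for only finitely many $k$. For all other $k$ we have $|a+Y_k(s)-\xi_ke^s|\le\delta\xi_ke^s$ if $s\ge s_k$, while $Y_k(s)$ and $\xi_ke^s$ are at most $2z$ if $s\le s_k$. For the exceptional $k$ use $e^{-s}Y_k(s)\to\xi_k>0$. The bound on $\zeta_k$ holds because $\zeta_1$ has all moments.

(c) Choose $c_0$ so that the condition on $Y_k$ has positive probability. For an integer $j$, the probability that no $k\le j^2e^j/9$ satisfies both this condition and $U_k\ge j$ decays exponentially in $j^2$. Apply the Borel--Cantelli lemma and take $j=\lceil u\rceil$.
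\end{proof}

The rest of this section is deterministic. We fix an outcome for which Lemma \ref{lem:as} holds, together with countably many strong laws of large numbers used below.

We record two consequences of the lemma. Take $u=t-2\log t$ in (c). Together with (a) this shows that $\max_{k\le n}F_k\sim Q(t)$. It also gives $c_0e^{Q(u)(\tau_l-\tau_n)}\le a+ml$ for $l\ge n$. Hence, as $n\to\infty$,
\begin{equation}\label{eq:upper}
\tau_l-\tau_n\le(1+o(1))\frac{\log l}{Q(\log n)}\quad\text{uniformly in }l\ge n .
\end{equation}
Next, let $l\to\infty$ and let $A\subset[1,l^2]$ be sets of indices with $|A|\le l^{1-c}$. Summing (b), with an arbitrarily small $\delta<c/2$, gives
\begin{equation}\label{eq:replace}
\sum_{k\in A}|D_k(T)-w_k(T)|=o\Bigl(l+\sum_{k\in A}D_k(T)\Bigr)\quad\text{uniformly in }T\in\R .
\end{equation}

\subsection{Vertices of low fitness receive few edges}

\begin{prop}\label{prop:low}
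There is a non-random $\eps\in(0,1/10)$ such that the vertices with $U_k\le\eps t$ have total in-degree $o(n)$ in $G_n$. For large $n$ each of them has in-degree at most $n^{2/3}$.
\end{prop}

\begin{proof}
Put $n_0=\lceil n^{1/10}\rceil$ and $x=\frac12Q(\log n_0)$. By \eqref{eq:rv} we can fix $\eps$ so that $Q(\eps t)\le x/2$ for large $n$. We prove both claims for the larger set of vertices with $F_k\le x$. Let
\[
g(l)=l\,e^{-x(\tau_l-\tau_{n_0})},\qquad n_0\le l\le n,
\]
and let $l^*$ be a maximizer of $g$. By \eqref{eq:upper}, $g(l^*)\ge g(n)\ge n^{1/2-o(1)}$.

We claim that for any choice of $l=l(n)\in[n_0,n]$,
\begin{equation}\label{eq:claim}
g(l)\ge g(l^*)/2\quad\text{implies}\quad\sum_{k:F_k\le x}d_k(l)=o(l).
\end{equation}
For such $l$ we have $l\ge g(l)\ge n^{1/2-o(1)}$. The inequality $g(k)\le2g(l)$ reads
\begin{equation}\label{eq:past}
e^{x(\tau_l-\tau_k)}\le 2l/k,\qquad n_0\le k\le l .
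\end{equation}
Fix a rational $\eta\in(0,1)$ and split the vertices with $k\le l$ and $F_k\le x$ into four groups.
\begin{enumerate}
\item Let $k\le n_0$. Lemma \ref{lem:as}(b) gives first $w_k(\tau_{n_0})\le Cn_0$, and then $d_k(l)\le Cn_0\,l/g(l)$. The total is at most $Cn_0^2\,l/g(l)=o(l)$.
\item Let $k>n_0$ and $F_k>x/2$. Then $U_k>\eps t$, and $d_k(l)\le2\zeta_kl/k$ by \eqref{eq:past}. By Lemma \ref{lem:as}(a) and summation by parts, the total is at most $Clt^3n^{-\eps}=o(l)$.
\item Let $n_0<k\le\eta l$ and $F_k\le x/2$. Then $d_k(l)\le\zeta_k(2l/k)^{1/2}$, and the total is at most $C\eta^{1/2}l$.
\item Let $k>\eta l$ and $F_k\le x/2$. Since $x\to\infty$, for any fixed integer $x_0$ and large $n$ we have
\[
d_k(l)\le Y_k\bigl(\min(F_k/x_0,1)\log(2/\eta)\bigr).
\]
These bounds are independent and identically distributed, and their mean tends to $0$ as $x_0\to\infty$. By the strong law the total is $o(l)$.
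\end{enumerate}
Letting $\eta\to0$ proves \eqref{eq:claim}.

Now let $A=\{k\le l^*:F_k>x\}$. By Lemma \ref{lem:as}(a), $|A|\le(l^*)^{1-\eps/2}$ for large $n$. Using \eqref{eq:claim} with $l=l^*$, and \eqref{eq:replace}, we get
\[
\sum_{k\in A}w_k(\tau_{l^*})\sim ml^*,\qquad \sum_{k\in A}w_k(\tau_n)\le(m+o(1))n .
\]
Every term grows at rate at least $x$, so $l^*e^{x(\tau_n-\tau_{l^*})}\le(1+o(1))n$. This says that $g(l^*)\le(1+o(1))g(n)$. Hence \eqref{eq:claim} applies to $l=n$, which proves the first claim.

Finally, if $F_k\le x$, then $d_k(n)\le Cn_0\,n/g(n)$ for $k\le n_0$, and $d_k(n)\le\zeta_kn/g(n)$ for $n_0<k\le n$. Both bounds are at most $n^{3/5+o(1)}$.
\end{proof}

\subsection{The equation for the birth times}

Consider the non-decreasing functions
\[
f_n(y)=\frac{Q(t)}{t}\bigl(\tau_{\lceil n^y\rceil}-\tau_n\bigr),\qquad y>0 .
\]
By \eqref{eq:upper} they are bounded on compact sets, uniformly in $n$. By Helly's theorem, every sequence of indices has a subsequence along which $f_n$ converges pointwise. We call any such limit $f$ \textit{a profile}. By \eqref{eq:rv}, \eqref{eq:upper} and monotonicity,
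\begin{equation}\label{eq:ineq}
f(x)\le f(v)+xv^{-p}\qquad\text{for all }x,v>0 .
\end{equation}
In the next two lemmas $n$ runs along the subsequence that defines $f$.

\begin{lemma}\label{lem:concave}
Every profile is concave, and hence continuous.
\end{lemma}

\begin{proof}
It suffices to prove concavity on each interval $[y_0,y_1]$ with $y_1=(1+\eps/2)y_0$. The set $A=\{k\le\lceil n^{y_1}\rceil:U_k>\eps y_0t\}$ has at most $n^{(1-\eps/2)y_0+o(1)}$ elements. The function $\Psi(T)=\log\sum_{k\in A}w_k(T)$ is convex and increasing. Write $T_y=\tau_{\lceil n^y\rceil}$. Proposition \ref{prop:low} and \eqref{eq:replace} give
\[
\Psi(T_y)=yt+O(1),\qquad y_0\le y\le y_1 .
\]
Take $y<y'<y''$ in this interval, and $\lambda\in(0,1)$ with $\lambda y+(1-\lambda)y''<y'$. For large $n$, convexity yields $\Psi(\lambda T_y+(1-\lambda)T_{y''})<\Psi(T_{y'})$. Therefore $\lambda f(y)+(1-\lambda)f(y'')\le f(y')$. Now let $\lambda y+(1-\lambda)y''$ increase to $y'$.
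\end{proof}

Define
\[
\M(x)=\{v\in[\eps x,x]: f(x)=f(v)+xv^{-p}\},\qquad
z_k=\Bigl(\frac{\log k}{t},\frac{U_k}{t}\Bigr).
\]
Distances in the plane are measured in the maximum norm.

\begin{lemma}\label{lem:var}
For every $x>0$ the set $\M(x)$ is non-empty. Let $\eta>0$, and consider the vertices with $U_k>\eps xt$ for which $z_k$ is at distance at least $\eta$ from $\{(v,v):v\in\M(x)\}$. There is $c>0$ such that, for large $n$, their total in-degree in $G_{\lceil n^x\rceil}$ is at most $n^{x-c}$.
\end{lemma}

\begin{proof}
Put $l=\lceil n^x\rceil$. By Lemma \ref{lem:as}(a), the points $z_k$ with $k\le l$ and $U_k>\eps xt$ lie within $o(1)$ of the triangle $\Delta=\{(y,v):\eps x\le v\le y\le x\}$.

Take $(y,v)\in\Delta$ and a small $\delta>0$. We use $d_k(l)\le\zeta_ke^{F_k(\tau_l-\tau_k)}$ and Lemma \ref{lem:as}(a). They show that the vertices with $z_k$ within $\delta$ of $(y,v)$ have total in-degree at most
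\[
n^{\,y-v+2\delta+(v+\delta)^p(f(x)-f(y-\delta))+o(1)} .
\]
As $\delta\to0$, the exponent tends to
\[
\Phi(y,v)=y-v+v^p\bigl(f(x)-f(y)\bigr).
\]
By Lemma \ref{lem:concave}, $\Phi$ is convex in $y\in[v,x]$. At the endpoints, $\Phi(x,v)=x-v<x$, and $\Phi(v,v)\le x$ by \eqref{eq:ineq}. So $\Phi<x$ on $\Delta$, except at the points $(v,v)$ with $v\in\M(x)$.

The part of $\Delta$ at distance at least $\eta/2$ from these points is compact. It is therefore covered by finitely many open squares with exponent less than $x$, and the stated bound follows. If $\M(x)$ were empty, the bound would apply to all vertices with $U_k>\eps xt$. By Proposition \ref{prop:low}, $G_l$ would then have $o(l)$ edges, which is false.
\end{proof}

For $r\ge1$ put $\gamma=\alpha/r$, with $\alpha$ as in Theorem \ref{thm:main}. Then $\gamma^p=\gamma/p=\alpha$.

\begin{lemma}\label{lem:solve}
Every $v\in\M(x)$ satisfies $v\le x/(1+r)$. If $r\ge1$, then $\M(x)=\{\gamma x\}$.
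\end{lemma}

\begin{proof}
Let $v\in\M(x)$ and $u\in\M(v)$. By \eqref{eq:ineq},
\[
f(x)-xy^{-p}\le f(y)\le f(u)+yu^{-p}\qquad\text{for all }y>0,
\]
and both inequalities are equalities at $y=v$. The two outer functions thus have the same derivative at $v$. This gives $pxv^{-p-1}=u^{-p}$, that is,
\begin{equation}\label{eq:ratio}
(u/v)^p=v/(px).
\end{equation}
The right inequality at $y=x$ reads $xv^{-p}\le(x-v)u^{-p}$. By \eqref{eq:ratio} it is equivalent to $v\le p(x-v)$, which is the first claim.

Put $x_0=x$ and $x_1=v$, and choose successively $x_{i+1}\in\M(x_i)$. The ratios $\rho_i=x_{i+1}/x_i$ lie in $[\eps,1]$, and $\rho_{i+1}^p=\rho_i/p$ by \eqref{eq:ratio}.

If $r>1$, then $\log(\rho_i/\gamma)=r^i\log(\rho_0/\gamma)$. The left side is bounded, so $\rho_0=\gamma$.

If $r=1$, then all $\rho_i$ equal one number $\rho$, and $f(x)-f(\rho^ix)=i/\rho$. On the other hand, \eqref{eq:ineq} gives $f(y)-f(y/e)\le e$ for every $y$. Hence $i/\rho\le e\lceil i\log(1/\rho)\rceil$ for all $i$, and so $1/\rho\le e\log(1/\rho)$. This holds only for $\rho=1/e$.
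\end{proof}

\begin{remark}\label{rem:osc}
For $r<1$ the recursion for $\rho_i$ is contracting, so boundedness does not determine $\rho_0$. When $\mu(x,\infty)=e^{-x^r}$ with $r<1$, we expect $\log h_n/\log n$ to oscillate periodically in $\log\log n$. We do not prove or use this.
\end{remark}

\subsection{The location of the hubs}

Put $J=\{\gamma\}$ if $r\ge1$, and $J=[\eps,1/(1+r)]$ if $r<1$. Let $B_n(\eta)$ be the set of $k\le n$ such that $z_k$ is at distance less than $\eta$ from $\{(v,v):v\in J\}$.

\begin{prop}\label{prop:loc}
With probability $1$, for every $\eta>0$,
\[
\sum_{k\notin B_n(\eta)}d_k(n)=o(n),
\]
and $h_n\in B_n(\eta)$ for all large $n$.
\end{prop}

\begin{proof}
Let $L_n$ be the part of this sum with $U_k>\eps t$. Choose a subsequence along which $\log(1+L_n)/t$ tends to its upper limit and $f_n$ converges. Lemmas \ref{lem:var} and \ref{lem:solve}, with $x=1$, show that this upper limit is less than $1$. Together with Proposition \ref{prop:low}, this proves the first claim. It also shows that, for large $n$, every vertex outside $B_n(\eta)$ has in-degree at most $n^{1-c}$.

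Cover $J$ by finitely many intervals of length $\eta'$. Lemma \ref{lem:as}(a) gives $|B_n(\eta')|\le n^{3\eta'+o(1)}$. The first claim holds for every $\eta'>0$, so the maximal in-degree is $n^{1-o(1)}$. This proves the second claim.
\end{proof}

\section{The proof of the main result}\label{sec:main}

\subsection{A model with independent weights}\label{sub:indep}

Suppose that for each $n$ we are given an interval $I\subset(0,\infty)$ and a smooth random function $N:\R\to(0,\infty)$. Assume that $q=\P(U_1\in I)$ is positive and tends to $0$. Assume also that, for non-random $0<\alpha_1\le\alpha_2<1$,
\begin{equation}\label{eq:slope}
\alpha_1Q(u)\le(\log N)'(T)\le\alpha_2Q(u)\qquad\text{for all }T\in\R,\ u\in I .
\end{equation}
We think of $N(T)$ as the number of vertices at time $T$, and define
\begin{equation}\label{eq:tw}
\sigma_k=N^{-1}(k),\qquad \tw_k(T)=\one\{U_k\in I\}\,\xi_ke^{F_k(T-\sigma_k)},\qquad k\ge1 .
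\end{equation}
Let $R_n(T)$ be the decreasing rearrangement of the numbers $\tw_k(T)/n$. We write $\|\cdot\|$ for the $\ell^1$ norm.

\begin{lemma}\label{lem:poisson}
Assume that $N$ is independent of $(U_k,\xi_k)_{k\ge1}$. Let $S_n$ be arbitrary random times.
\begin{enumerate}
\item[(a)] Let $\alpha_1,\alpha_2$ be fixed and let $\|R_n(S_n)\|$ be bounded in probability. Then $R_n(S_n)$ is tight in $\ell^1$. Under every limit law the sequence is almost surely either zero or positive in all coordinates.
\item[(b)] Let $\alpha_1,\alpha_2$ depend on $n$ and tend to $\alpha\in(0,1)$, and let $\|R_n(S_n)\|\to m$ in probability. Then $R_n(S_n)/m$ converges in distribution to $\PD(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first work conditionally on $N$; none of the bounds will depend on it. Let $F$ have the law of $F_1$ given $U_1\in I$, and let $\xi$ be an independent copy of $\xi_1$. Define $T_n$ by
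\[
q\,\E N(T_n-t/F)=1 .
\]
This is possible because the left side increases continuously from $0$ to $\infty$. The inequality $\tw_k(T_n)\ge zn$ holds exactly when $U_k\in I$ and $k\le N(T_n-t/F_k+\log(\xi_k/z)/F_k)$. So the expected number of such $k$ is
\[
\Lambda_n(z)=q\,\E\bigl\lfloor N\bigl(T_n-t/F+\log(\xi/z)/F\bigr)\bigr\rfloor .
\]
By \eqref{eq:slope}, $N(T+s/F)/N(T)$ lies between $e^{\alpha_1s}$ and $e^{\alpha_2s}$. Since $F$ and $\xi$ are independent,
\begin{equation}\label{eq:Lambda}
\E\min_{i=1,2}(\xi/z)^{\alpha_i}-q\le\Lambda_n(z)\le\E\max_{i=1,2}(\xi/z)^{\alpha_i}.
\end{equation}

The upper bound is finite and vanishes as $z\to\infty$. It also gives, as $\delta\to0$,
\begin{equation}\label{eq:small}
\E\sum_k\min\bigl(\tw_k(T_n)/n,\delta\bigr)=\int_0^\delta\Lambda_n(z)\,dz=O(\delta^{1-\alpha_2}).
\end{equation}
Any decreasing non-negative sequence $\pi$ satisfies $\sum_{i>j}\pi_i\le\sum_i\min(\pi_i,\|\pi\|/j)$. Hence $R_n(T_n)$ is tight in $\ell^1$.

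The number of $k$ with $\tw_k(T_n)\ge zn$ is a sum of independent indicators. By \eqref{eq:Lambda} its mean is large for small $z$, uniformly in $n$. By Chebyshev's inequality, each coordinate of $R_n(T_n)$ is bounded away from $0$ in probability.

In case (b), $\Lambda_n(z)\to z^{-\alpha}\E\xi^\alpha$ for every $z>0$. The variables $\tw_k(T_n)$ are independent, and each is non-zero with probability $q\to0$. By the Poisson limit theorem, the points $\tw_k(T_n)/n$ converge on $(0,\infty]$ to a Poisson process with intensity proportional to $z^{-1-\alpha}dz$. By tightness the ranked points converge in $\ell^1$. Thus $R_n(T_n)/\|R_n(T_n)\|$ converges in distribution to $\PD(\alpha)$.

It remains to pass from $T_n$ to $S_n$. Put $b=\inf_IQ$, $\kappa=\alpha_2/\alpha_1$ and $s=b(S_n-T_n)$. By \eqref{eq:slope}, $\sup_IQ\le\kappa b$. Therefore the ratio of each coordinate of $R_n(S_n)$ to the same coordinate of $R_n(T_n)$ lies between $e^s$ and $e^{\kappa s}$.

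Since $\|R_n(S_n)\|$ is bounded in probability, so is $e^s$. This gives tightness. For each fixed $\delta>0$, the variable $e^{-s}\one\{\|R_n(S_n)\|\ge\delta\}$ is also bounded in probability, which completes (a). In case (b), $s$ is bounded in probability and $\kappa\to1$. So the sequences $R_n(S_n)$ and $R_n(T_n)$, divided by their norms, differ in $\ell^1$ by a quantity tending to $0$ in probability.
\end{proof}

\subsection{Comparison between the graph and the independent weights}\label{sub:comp}

Let $\gamma_-=\min J$ and $\gamma_+=\max J<1$. Fix $v\in J$ and a small $\eta>0$; how small depends only on $J$. Put
\[
I=\bigl((v-2\eta)t,(v+2\eta)t\bigr),\qquad k_0=\lfloor n^{v-3\eta}\rfloor,\qquad k_1=\lfloor n^{v+4\eta}\rfloor .
\]
We call $k$ \textit{a candidate} if $U_k\in I$. The birth times of the candidates will be predicted from the older vertices
\[
V=\{k\le k_0:\ \gamma_-v-5\eta<U_k/t<\gamma_+v+5\eta\}
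\]
by means of the function
\[
N(T)=\frac1m\sum_{k\in V}w_k(T).
\]
If $V$ is empty, put $N(T)=\exp(Q(\gamma_+vt)T)$ instead.

The function $N$ depends only on $X_1,\dots,X_{k_0}$. Its logarithmic derivative is a weighted average of the fitnesses in $V$. So, by \eqref{eq:rv}, condition \eqref{eq:slope} holds for all $n$ beyond a non-random threshold, with
\begin{equation}\label{eq:alphas}
\alpha_1=\Bigl(\frac{\gamma_-v-6\eta}{v+2\eta}\Bigr)^p>0,\qquad
\alpha_2=\Bigl(\frac{\gamma_+v+6\eta}{v-2\eta}\Bigr)^p<1 .
\end{equation}
Define $\sigma_k$ and $\tw_k$ by \eqref{eq:tw}.

\begin{prop}\label{prop:comp}
With probability $1$,
\[
\sum_{k\ge1}\bigl|\tw_k(\tau_n)-\one\{U_k\in I\}d_k(n)\bigr|=o(n).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:as}(a), $|V|\le k_0^{1-c}$ for large $n$. Hence \eqref{eq:replace} gives $N(\tau_l)\le(1+o(1))l$, uniformly in $l>k_0$.

Let $k_0<l\le k_1$ and $k\in B_l(\eta)$. Both $U_k/t$ and $(\log k)/t$ lie between $(\gamma_--\eta)(v-3\eta)$ and $(\gamma_++\eta)(v+4\eta)$. For small $\eta$ this implies $k\in V$. So Proposition \ref{prop:loc} and \eqref{eq:replace} give $N(\tau_l)\sim l$, uniformly in $k_0<l\le k_1$.

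Since $N(\sigma_l)=l$, condition \eqref{eq:slope} turns these two estimates into
\begin{equation}\label{eq:times}
Q(u)(\tau_l-\sigma_l)\le o(1)\quad(l>k_0),\qquad
Q(u)|\tau_l-\sigma_l|=o(1)\quad(k_0<l\le k_1),
\end{equation}
uniformly in $l$ and $u\in I$. There are at most $n^{1-c}$ candidates $k\le n$, so \eqref{eq:replace} allows us to replace their $d_k(n)$ by $w_k(\tau_n)$. We now consider four ranges of $k$.
\begin{enumerate}
\item For large $n$ there is no candidate $k\le k_0$, by Lemma \ref{lem:as}(a).
\item For candidates with $k_0<k\le k_1$, \eqref{eq:times} gives $\tw_k(\tau_n)=(1+o(1))w_k(\tau_n)$ uniformly. They contribute $o(n)$.
\item Candidates with $k_1<k\le n$ lie outside $B_n(\eta)$. So their $d_k(n)$, and hence their $w_k(\tau_n)$, sum to $o(n)$. By \eqref{eq:times}, $\tw_k(\tau_n)\le2w_k(\tau_n)$.
\item For candidates with $k>n$, \eqref{eq:slope} gives $F_k(\sigma_k-\sigma_n)\ge\alpha_2^{-1}\log(k/n)$. Using \eqref{eq:times} with $l=n$, we get $\tw_k(\tau_n)\le2\zeta_k(n/k)^{1/\alpha_2}$. Since $\alpha_2<1$, Lemma \ref{lem:as}(a) and summation by parts bound the total by $Ct^2n^{1-v+2\eta}=o(n)$.\qedhere
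\end{enumerate}
\end{proof}

To obtain the independence required in Lemma \ref{lem:poisson}, replace the pairs $(U_k,\xi_k)$ with $k\le k_0$ in \eqref{eq:tw} by independent copies, keeping $N$ unchanged. With probability at least $1-2k_0q\ge1-2n^{-\eta}$, neither the old pairs nor the new ones contain a candidate, and then no $\tw_k$ changes. Thus Lemma \ref{lem:poisson} applies with $S_n=\tau_n$, and Proposition \ref{prop:comp} remains true in probability.

\subsection{The limit of the largest degrees}\label{sub:end}

We use the fact that decreasing rearrangement does not increase $\ell^1$ distances.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $\gamma_-=\gamma_+=v=\gamma$, and every element of $B_n(\eta)$ is a candidate. By Propositions \ref{prop:loc} and \ref{prop:comp}, for every small fixed $\eta$,
\[
\|R_n(\tau_n)/m-\Pi_n\|\to0\quad\text{in probability}.
\]
By a diagonal argument, this convergence and \eqref{eq:slope} remain valid if $\eta=\eta_n$ is non-random and tends to $0$ slowly enough. Both constants in \eqref{eq:alphas} then tend to $\gamma^p=\alpha$. Lemma \ref{lem:poisson}(b) shows that $\Pi_n$ converges in distribution to $\PD(\alpha)$.

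By Proposition \ref{prop:loc}, $(\log h_n)/t\to\gamma$ and $U_{h_n}/t\to\gamma$ with probability $1$. Hence $F_{h_n}\sim\gamma^pQ(t)\sim\alpha\max_{k\le n}F_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
The bounds on $h_n$ follow from Proposition \ref{prop:loc} and Lemma \ref{lem:solve}.

Fix a small $\eta$ and a finite set $J'\subset J$ such that every point of $J$ is within $\eta$ of $J'$. For $v\in J'$, let $\Pi_n^v$ be the ranked fractions of the candidates associated with $v$. By Proposition \ref{prop:comp} and Lemma \ref{lem:poisson}(a), each $\Pi_n^v$ is tight in $\ell^1$, and its limits are either zero or positive in all coordinates.

Every element of $B_n(\eta)$ is a candidate for some $v\in J'$. So these finitely many groups receive all but $o(n)$ edges, and $\Pi_n$ is tight. In any joint limit of $\Pi_n$ and $(\Pi_n^v)_{v\in J'}$, at least one of the latter sequences is non-zero, and hence positive in all coordinates. Since $\Pi_n\ge\Pi_n^v$ coordinatewise, the theorem follows.
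\end{proof}

\subsection{The case of bounded fitness}\label{sub:bounded}

Multiplying all fitnesses by a constant does not change the graphs. We may therefore assume that the largest point of the support of $\mu$ is $1$.

\begin{lemma}\label{lem:rate}
With probability $1$, $\limsup_{k\to\infty}(\tau_{bk}-\tau_k)\le\log b$ for every integer $b\ge1$, and $d_k(n)=o(n)$ for every fixed $k$.
\end{lemma}

\begin{proof}
Put $W_n=\sum_{k\le n}F_k(a+d_k(n))$ and $\theta=\liminf W_n/(mn)$. Then $0<\theta<\infty$. The integrals $e_n$ of the total jump rate over $[\tau_n,\tau_{n+1}]$ are independent gamma variables of shape $m$, and $\tau_{n+1}-\tau_n\le e_n/W_n$. The series $\sum(e_n-m)/n$ converges. Hence, for $0<\lambda<\theta$,
\begin{equation}\label{eq:lam}
\tau_n-\tau_k\le\lambda^{-1}\log(n/k)+o(1)\quad\text{as }k\to\infty,\text{ uniformly in }n\ge k .
\end{equation}

Take rationals $0<x<\lambda<\theta$. We claim that
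\begin{align*}
\limsup_{n\to\infty}\frac1n\sum_{k\le n}(x-F_k)^+d_k(n)
&\le\int_0^1a\,\E\bigl[(x-F_1)^+(y^{-F_1/\lambda}-1)\bigr]\,dy\\
&=a\,\E\Bigl[\frac{(x-F_1)F_1}{\lambda-F_1};F_1<x\Bigr]\le a\,\E[F_1;F_1<x].
\end{align*}
Indeed, by \eqref{eq:lam} the $k$-th term is at most $C\zeta_k(n/k)^{x/\lambda}$. So the terms with $k\le\eta n$ sum to at most $C\eta^{1-x/\lambda}n$. Split the other terms into finitely many blocks $yn<k\le y'n$. In such a block, $d_k(n)\le Y_k(F_k(\lambda^{-1}\log(1/y)+\delta))$ for any fixed $\delta>0$ and large $n$. Apply the strong law in each block. Then let $\delta$, the mesh and $\eta$ tend to $0$, in this order, through rational values. This proves the claim.

We also have
\[
W_n\ge a\sum_{k\le n}F_k+xm(n-1)-\sum_{k\le n}(x-F_k)^+d_k(n).
\]
Therefore $m\theta\ge mx+a\E[F_1;F_1\ge x]$. Letting $x\uparrow\theta$ gives $\mu[\theta,\infty)=0$. Thus $\theta\ge1$, and $\theta>1$ if $\mu$ has an atom at $1$. In either case $F_k<\theta$ for all $k$. Both statements now follow from \eqref{eq:lam} and $d_k(n)\le\zeta_ke^{F_k\tau_n}$.
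\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
We move a macroscopic vertex to an index about $b$ times larger. This can be done in $b$ ways, and it divides the degree by at most a constant times $b$. So each scale $b$ accounts for a fixed share of the edges, and there are arbitrarily many scales.

Let $X_0,X_{-1}$ be two further independent copies of $X_1$. For $i\ge1$ consider the event
\[
\mathcal D_i=\{Y_0(F_0s)+Y_{-1}(F_{-1}s)\le Y_i(F_is)\text{ for all }s\ge0\}.
\]
Its probability $q_0$ is positive. To see this, choose $L$ with $\P(\zeta_1\le L)>0$. Then choose $s_0$ so large that, with positive probability, $Y_i(s)\ge2Le^{s-s_0}$ for all $s\ge s_0$. By the Markov property, with positive probability $Y_0$ and $Y_{-1}$ vanish up to $s_0$ and are at most $Le^{s-s_0}$ afterwards. Independently of this, $F_i\ge\max(F_0,F_{-1})$ with probability at least $1/3$.

Fix $\delta>0$ and an integer $K$. Call $k\ge2$ \textit{good} if the following hold for all $b\in\{2,4,\dots,2^K\}$:
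\begin{enumerate}
\item[(i)] $\tau_{2bk}\le\tau_k+\log(2b)+1$;
\item[(ii)] for $k/2\le l\le2bk$,
\[
\sum_{h<k/2}\bigl(D_h(\tau_l+1)-D_h(\tau_l)\bigr)\ge3\max_{h\ge k/2}D_h(\tau_l);
\]
\item[(iii)] the average of $\P(\mathcal D_i\mid X_i)$ over $k/2\le i<k$ is at least $q_0/2$.
\end{enumerate}
With probability $1$ all large $k$ are good. Condition (i) follows from Lemma \ref{lem:rate}, and (iii) from the strong law. The right side of (ii) is $o(k)$ by Lemmas \ref{lem:rate} and \ref{lem:as}(b). Given the fitnesses, the left side dominates a Poisson variable with mean $a\sum_{h<k/2}F_h$. By the Borel--Cantelli lemma it is eventually at least $ak\E F_1/4$ for all the indicated $l$.

Let $\Omega_{n,k}$ be the event that $k$ is the least index with $d_k(n)\ge\delta n$, that $k$ is good, and that Lemma \ref{lem:as}(b) holds with exponent $1/2$ and $C_{1/2}\le n^{1/4}$. Each fixed vertex has in-degree $o(n)$, so
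\begin{equation}\label{eq:Omega}
\P\bigl(\max_kd_k(n)\ge\delta n\bigr)=\sum_k\P(\Omega_{n,k})+o(1).
\end{equation}

Take $b$ as above, $k/2\le i<k$ and $bk\le j<bk+b$. Define a new sequence by
\[
X'_i=X_{-1},\qquad X'_k=X_0,\qquad X'_j=X_k,\qquad X'_h=X_h\text{ for all other }h\ge1 .
\]
It has the same law as $(X_h)_{h\ge1}$. We mark the quantities built from it by primes, and we work on $\Omega_{n,k}\cap\mathcal D_i$.

First, $\tau'_l\ge\tau_l$ for all $l$. Suppose this holds up to $l$. Omitting primed terms with index above $l$, we have $D'_i+D'_k\le D_i$, $D'_j\le D_k$, and $D'_h\le D_h$ for the other $h\le l$. So $\sum_{h\le l}D'_h\le\sum_{h\le l}D_h$, and $\tau'_{l+1}\ge\tau_{l+1}$.

Second, $\tau'_l\le\tau_l+1$ for $l\le2bk$. For $l\le i$ we have $\tau'_l=\tau_l$. For larger $l$, induction and (ii) give
\[
\sum_{h<l}D'_h(\tau_l+1)\ge\sum_{h<k/2}D_h(\tau_l+1)+\sum_{\substack{k/2\le h<l\\h\ne i,j,k}}D_h(\tau_l)\ge m(l-1).
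\]

These two bounds and (i) show that $\tau'_n-\tau'_j\ge\tau_n-\tau_k-\log(2b)-2$. Using $F_k\le1$ and applying Lemma \ref{lem:as}(b) twice, we get, for large $n$,
\[
d'_j(n)=Y_k\bigl(F_k(\tau'_n-\tau'_j)\bigr)\ge\frac{w_k(\tau_n)}{4e^2b}-n^{3/4}\ge\frac{\delta n-n^{3/4}}{6e^2b}-n^{3/4}\ge\frac{\delta n}{50b}.
\]
Thus $\P(d_j(n)\ge\delta n/(50b))\ge\P(\Omega_{n,k}\cap\mathcal D_i)$. By (iii), the average of the right side over $i$ is at least $q_0\P(\Omega_{n,k})/2$. The ranges of $j$ for different $k$ are disjoint, so
\[
\E\,\#\Bigl\{j:d_j(n)\ge\frac{\delta n}{50b}\Bigr\}\ge\frac{q_0b}{2}\sum_k\P(\Omega_{n,k}).
\]
Multiply by $\delta n/(50b)$ and sum over the $K$ values of $b$. A vertex of in-degree $d$ contributes at most $2d$ to the left side, which is therefore at most $2mn$. By \eqref{eq:Omega},
\[
\limsup_{n\to\infty}\P\bigl(\max_kd_k(n)\ge\delta n\bigr)\le\frac{200m}{q_0\delta K}.
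\]
Since $K$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
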